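\documentclass{amsart}

\usepackage{amsmath, amssymb, amsthm, amscd}
\usepackage[colorlinks=true, citecolor=blue, linkcolor=blue, urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{alphatheorem}{Theorem}
\renewcommand{\thealphatheorem}{\Alph{alphatheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\fX}{\mathfrak{X}}
\newcommand{\fQ}{\mathfrak{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Un}{\mathrm{U}}
\newcommand{\Id}{\mathrm{Id}}
\def\co{\colon\thinspace}

\title{Coverings of character varieties as pullbacks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

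\begin{abstract}
Suppose $G$ is a connected compact or complex reductive group with torsion-free fundamental group, and $\Gamma$ is finitely generated. Lawton and Ramras proved that a covering homomorphism $H\to G$ induces normal coverings, onto their images, between the associated moduli spaces of representations of $\Gamma$. We give a short proof of their theorem by exhibiting these maps as pullbacks of a single homomorphism of Abelian Lie groups. The same argument applies to real reductive algebraic groups with simply connected derived subgroup, as Lawton and Ramras asked.
\end{abstract}

\maketitle

\section{Introduction}

Fix a finitely generated group $\Gamma$. For a Lie group $G$, we give $\Hom(\Gamma,G)$ the topology of pointwise convergence and write
$$\fQ_\Gamma(G)=\Hom(\Gamma,G)/G$$
for the space of conjugacy classes of representations. The closed orbits form a subspace $\fX_\Gamma(G)\subset\fQ_\Gamma(G)$, the \emph{polystable quotient} or \emph{character variety}. The commutator subgroup of $G$ is denoted by $DG$.

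By a \emph{covering homomorphism} we mean a surjective homomorphism of Lie groups $p\co H\to G$ that is a covering map and has central kernel. (Centrality is automatic when $H$ is connected.) The discrete group $\Hom(\Gamma,\ker p)$ then acts on $\Hom(\Gamma,H)$ and $\fQ_\Gamma(H)$ by pointwise multiplication. A \emph{normal covering with structure group} $A$ is a principal bundle for the discrete group $A$.

The purpose of this note is to give a simpler proof of the following result \cite[Theorem 3.6]{LR}.

\begin{alphatheorem}[Lawton--Ramras]\label{A}
Suppose $G$ is a compact connected Lie group or a connected complex reductive algebraic group, and that $\pi_1(G)$ has no torsion. For every covering homomorphism $p\co H\to G$, composition with $p$ gives maps
$$p_*\co\fQ_\Gamma(H)\to\fQ_\Gamma(G)\quad\textrm{and}\quad p_*\co\fX_\Gamma(H)\to\fX_\Gamma(G),$$
each of which is a normal covering of its image with structure group $\Hom(\Gamma,\ker p)$. Each image is a union of path components of the target, and
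$$p_*(\fX_\Gamma(H))=p_*(\fQ_\Gamma(H))\cap\fX_\Gamma(G).$$
\end{alphatheorem}

The idea is visible in the classical model
$$H=\{(g,t)\in\Un(n)\times\R \,:\, \det g=e^{2\pi i t}\}$$
for the universal cover of $\Un(n)$. A representation in $H$ is a unitary representation together with a logarithm of its determinant, and conjugation leaves the logarithm alone. So the covering problem only concerns logarithms of characters of $\Gamma$. We show in Section~\ref{Lie-sec} that every covering in Theorem~\ref{A} has such a model, with $G\to G/DG$ in place of the determinant. The theorem is deduced in Section~\ref{moduli-sec}.

With no change, the proof gives the following.

\begin{alphatheorem}\label{B}
The conclusions of Theorem~\ref{A} hold for every connected Lie group $G$ such that $DG$ is closed and simply connected. In particular, they hold for connected real reductive algebraic groups with $\pi_1(DG)=1$.
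\end{alphatheorem}

This answers \cite[Question 3.13]{LR} for real reductive groups. That question also asks about arbitrary connected Lie groups with $\pi_1(DG)=1$. In that generality the answer is negative (Example~\ref{Heis}).

The only earlier proof of Theorem~\ref{A} known to us is the one in \cite{LR}. It starts from Goldman's covering lemma for representation spaces \cite[Lemma 2.2]{Goldman}, and uses triangulations of real algebraic sets to supply the local path connectedness needed there. It then identifies $\fQ_\Gamma(H)/\Hom(\Gamma,\ker p)$ with the image of $p_*$, and proves proper discontinuity, first for the universal cover and then in general. Further lemmas treat path components and closed points. Here a single pullback square replaces all of these steps. Beyond elementary topology and Lie theory, we use only that $DG$ is closed and has finite fundamental group, facts that \cite{LR} uses as well.

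Several ingredients have precedents. The role of Weyl's theorem is explained in \cite[Remark 2.4]{LR}, and the observation that the Abelian directions separate the sheets underlies \cite[Lemma 3.8]{LR}. The map from $\fX_\Gamma(G)$ to $\Hom(\Gamma,G/DG)$ was studied by Florentino--Lawton \cite[Section 2.1]{FL} for free groups and $G=\GL(n,\mathbb{C})$ or $\Un(n)$. Biswas--Lawton--Ramras \cite[Lemma 2.3]{BLR} showed that it is a Serre fibration for exponent-canceling groups, by an argument that relies on the proof in \cite{LR}. For the effect of finite central quotients on character varieties, see Sikora \cite[Section 2]{Sikora}.

\section{Coverings and fundamental groups of Lie groups}\label{Lie-sec}

We will work with connected Lie groups $G$ satisfying the following condition.
\begin{equation}\tag{$*$}\label{star}
\textit{$DG$ is closed, and every loop in $DG$ is null-homotopic in $G$.}
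\end{equation}
Note that $DG$ is connected because $G$ is.

\begin{lemma}\label{Weyl}
The groups $G$ in Theorems~\ref{A} and~\ref{B} satisfy \eqref{star}.
\end{lemma}

\begin{proof}
If $G$ is connected and either compact or complex reductive, then $DG$ is a closed semisimple subgroup (\cite[Theorem 4.29]{Knapp}, \cite[2.3 and 14.2]{Borel}). A connected semisimple group that is compact or complex has finite fundamental group. This is Weyl's theorem \cite[Theorem 4.69]{Knapp}, combined in the complex case with the retraction onto a compact real form \cite[Theorem 6.31]{Knapp}. So when $\pi_1(G)$ is torsion-free, the map $\pi_1(DG)\to\pi_1(G)$ is trivial.

In Theorem~\ref{B}, condition \eqref{star} is immediate from the hypothesis. For the last sentence of that theorem, note that if $G=\mathbf{G}(\R)^0$ with $\mathbf{G}$ connected and reductive, then $DG=[\mathbf{G},\mathbf{G}](\R)^0$ is closed.
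\end{proof}

\begin{proposition}\label{model}
Let $G$ be a connected Lie group satisfying \eqref{star}, and let $\delta\co G\to T=G/DG$ be the quotient map. For every covering homomorphism $p\co H\to G$, there are a covering homomorphism $q\co S\to T$ with $S$ Abelian and an isomorphism of topological groups
$$H\cong G\times_T S=\{(g,s)\in G\times S \,:\, \delta(g)=q(s)\}$$
under which $p$ is the first projection. In particular, $\ker p\cong\ker q$.
\end{proposition}

\begin{proof}
Let $K=\ker p$, and let $D'$ be the identity component of $p^{-1}(DG)$. It is a closed normal subgroup of $H$, and $p(D')=DG$. A path in $D'$ from $1$ to $k\in K$ projects to a loop in $DG$. This loop is null-homotopic in $G$, so $k=1$. Hence $p^{-1}(DG)=D'\times K$.

Let $\epsilon\co H\to S=H/D'$ be the quotient map. Then $p$ induces a covering homomorphism $q\co S\to T$, whose kernel is the discrete central subgroup $\epsilon(K)\cong K$. The identity component of $S$ is Abelian, being locally isomorphic to $T$. Together with $\ker q$ it generates $S$, so $S$ is Abelian. Finally, the homomorphism $(p,\epsilon)\co H\to G\times_T S$ is a map of principal $K$--bundles over $G$, and is therefore a homeomorphism.
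\end{proof}

\section{Moduli spaces of representations}\label{moduli-sec}

The maps we consider need not be surjective, so the following term is convenient.

\begin{definition}
Let $A$ be a discrete group acting on a space $X$. A continuous map $f\co X\to Y$ is a \emph{partial $A$--covering} if $Y$ is covered by open sets $U$ for which $f^{-1}(U)$ is either empty or equivariantly homeomorphic, over $U$, to $U\times A$.
\end{definition}

The image of such a map is open and closed, hence a union of path components, and $f$ is a normal covering of its image with structure group $A$. It is immediate from the definition that a pullback of a partial $A$--covering is a partial $A$--covering, and that the product of a partial $A$--covering and a partial $A'$--covering is a partial $(A\times A')$--covering.

\begin{lemma}\label{abelian}
If $q\co S\to T$ is a covering homomorphism of Abelian Lie groups, then $q_*\co\Hom(\Gamma,S)\to\Hom(\Gamma,T)$ is a partial $\Hom(\Gamma,\ker q)$--covering.
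\end{lemma}

\begin{proof}
We may replace $\Gamma$ by its Abelianization, which is a finite direct sum of cyclic groups. Taking products reduces us to the case where $\Gamma$ is cyclic. For $\Gamma=\Z$, the map $q_*$ is $q$ itself. For $\Gamma=\Z/n\Z$, it is the homomorphism between the $n$--torsion subgroups of $S$ and $T$, and its kernel is $\Hom(\Gamma,\ker q)$. These subgroups are discrete, since $x\mapsto x^n$ is a local diffeomorphism of any Abelian Lie group. So we may take the sets $U$ to be single points.
\end{proof}

By Lemma~\ref{Weyl}, the next result contains Theorems~\ref{A} and~\ref{B}.

\begin{theorem}\label{main}
Let $G$ be a connected Lie group satisfying \eqref{star}, and let $p\co H\to G$ be a covering homomorphism. Then $\fX_\Gamma(H)=p_*^{-1}(\fX_\Gamma(G))$, and the maps
$$p_*\co\fQ_\Gamma(H)\to\fQ_\Gamma(G)\quad\textrm{and}\quad p_*\co\fX_\Gamma(H)\to\fX_\Gamma(G)$$
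are partial $\Hom(\Gamma,\ker p)$--coverings.
\end{theorem}

\begin{proof}
Write $H=G\times_T S$ as in Proposition~\ref{model}. Then
$$\Hom(\Gamma,H)=\{(\rho,\chi) \,:\, \delta\circ\rho=q\circ\chi\}\subset\Hom(\Gamma,G)\times\Hom(\Gamma,S).$$
This subspace is closed, because $\Hom(\Gamma,T)$ is Hausdorff. Since $p$ is onto and $S$ is Abelian, the conjugation orbits are
\begin{equation}\label{orbit}
H\cdot(\rho,\chi)=(G\cdot\rho)\times\{\chi\}.
\end{equation}
Thus the orbit of $(\rho,\chi)$ is closed exactly when the orbit of $\rho$ is closed, which proves that $\fX_\Gamma(H)=p_*^{-1}(\fX_\Gamma(G))$.

Since $T$ is Abelian, $\delta$ induces a continuous map $\delta_*\co\fQ_\Gamma(G)\to\Hom(\Gamma,T)$. We claim that
\begin{equation}\label{square}
\begin{CD}
\fQ_\Gamma(H) @>>> \Hom(\Gamma,S)\\
@V{p_*}VV @VV{q_*}V\\
\fQ_\Gamma(G) @>{\delta_*}>> \Hom(\Gamma,T)
\end{CD}
\end{equation}
is a pullback square of spaces, where the top map is $[(\rho,\chi)]\mapsto\chi$. Let $P\subset\fQ_\Gamma(G)\times\Hom(\Gamma,S)$ be the fiber product of $\delta_*$ and $q_*$. The orbit map $\pi\co\Hom(\Gamma,G)\to\fQ_\Gamma(G)$ is open, so
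$$\pi\times\Id\co\Hom(\Gamma,G)\times\Hom(\Gamma,S)\longrightarrow\fQ_\Gamma(G)\times\Hom(\Gamma,S)$$
is a continuous open surjection. The full preimage of $P$ is $\Hom(\Gamma,H)$, so the restriction $\Hom(\Gamma,H)\to P$ is also a continuous open surjection. By \eqref{orbit}, its fibers are the $H$--orbits. Hence it induces a homeomorphism $\fQ_\Gamma(H)\cong P$, as claimed.

The group $\Hom(\Gamma,\ker p)=\Hom(\Gamma,\ker q)$ acts on $P$ by multiplying $\chi$. So by Lemma~\ref{abelian} and \eqref{square}, the map $\fQ_\Gamma(H)\to\fQ_\Gamma(G)$ is a partial $\Hom(\Gamma,\ker p)$--covering. The same then holds for its restriction over $\fX_\Gamma(G)$, which is $\fX_\Gamma(H)\to\fX_\Gamma(G)$.
\end{proof}

The square \eqref{square} also identifies the image, and so recovers the surjectivity result \cite[Proposition 4.2]{LR}.

\begin{corollary}
In the setting of Theorem~\ref{main}, both maps $p_*$ induce isomorphisms on $\pi_k$ for $k\geqslant2$, at every basepoint. A class $[\rho]$ lies in the image of $p_*$ if and only if $\delta\circ\rho\co\Gamma\to T$ lifts to a homomorphism $\Gamma\to S$. In particular, both maps are onto when the Abelianization of $\Gamma$ is torsion-free.
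\end{corollary}

\begin{proof}
The first statement holds for any covering of a union of path components, and the second is read off from \eqref{square}. Homomorphisms from a free Abelian group always lift from $T$ to $S$, which gives the third.
\end{proof}

Finally, the assumption that $DG$ is closed cannot be omitted from Theorem~\ref{B}.

\begin{example}\label{Heis}
Let $N$ be the group of real upper unitriangular $3\times3$ matrices, and let $Z=DN\cong\R$ be its center. Put $H=N\times\R$, let $K\subset Z\times\R=\R^2$ be the lattice generated by $(0,1)$ and $(1,\sqrt2)$, and let $p\co H\to G=H/K$ be the quotient map. Then $DG=p(Z\times\{0\})$ is a line of irrational slope in the torus $\R^2/K$. It is a simply connected Lie subgroup, but it is not closed.

Take $\Gamma=\Z$ and $x\in N\setminus Z$. The conjugacy class of $x$ in $N$ is $xZ$. For $(z,t)\in K$, the element $(xz,t)$ is therefore conjugate to $(x,t)$, and it has the same image in $G$ as $(x,0)$. So the distinct classes $[(x,t)]$, for $t\in\Z+\sqrt2\,\Z$, all lie in one fiber of $p_*\co\fQ_\Z(H)\to\fQ_\Z(G)$. They accumulate at $[(x,0)]$. This fiber is not discrete, so $p_*$ is not a covering of its image.
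\end{example}

\begin{thebibliography}{9}

\bibitem{BLR}
I.~Biswas, S.~Lawton, and D.~Ramras, \emph{Fundamental groups of character varieties: surfaces and tori}, Math. Z. \textbf{281} (2015), 415--425. arXiv:1412.4389.

\bibitem{Borel}
A.~Borel, \emph{Linear algebraic groups}, 2nd ed., Graduate Texts in Mathematics 126, Springer, 1991.

\bibitem{FL}
C.~Florentino and S.~Lawton, \emph{Singularities of free group character varieties}, Pacific J. Math. \textbf{260} (2012), 149--179. arXiv:0907.4720.

\bibitem{Goldman}
W.~M. Goldman, \emph{Topological components of spaces of representations}, Invent. Math. \textbf{93} (1988), 557--607.

\bibitem{Knapp}
A.~W. Knapp, \emph{Lie groups beyond an introduction}, 2nd ed., Progress in Mathematics 140, Birkh\"auser, 2002.

\bibitem{LR}
S.~Lawton and D.~Ramras, \emph{Covering spaces of character varieties}, with an appendix by N.-K. Ho and C.-C.~M. Liu, New York J. Math. \textbf{21} (2015), 383--416. Numbering follows arXiv:1402.0781.

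\bibitem{Sikora}
A.~S. Sikora, \emph{$G$-character varieties for $G=\mathrm{SO}(n,\mathbb{C})$ and other not simply connected groups}, J. Algebra \textbf{429} (2015), 324--341. arXiv:1303.7181.

\end{thebibliography}

\end{document}
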